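\documentclass[aps,pra,twocolumn,secnumarabic]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eN}{e_{\mathrm{NCP}}}
\newcommand{\eG}{e_{\mathrm{GCP}}}

\begin{document}

\title{Control power as a genuine multipartite entanglement measure for any number of parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shin \textit{et al.} recently built a three-qubit measure of genuine multipartite entanglement (GME) from control power in teleportation and left its extension to more parties open. We give this extension. For a qubit sender and a qubit receiver, we prove that control power is an entanglement monotone for any number of separated controllers of any dimension. This remains true when the unassisted pair may use the best protocol based on local operations and classical communication, and not only standard teleportation. The geometric mean of these net control powers is a faithful GME measure for every number $N\ge3$ of qubits, whereas the standard version is not faithful for $N\ge4$. Monotonicity fails once the receiver holds a qutrit, but a compression step restores it in all dimensions. We also bound the measure from below on mixed states. Finally, for three qubits with fixed concurrences and three-tangle, we show that a larger Kempe invariant strictly lowers the optimal teleportation fidelity of every pair, so the new measure increases strictly with this invariant.
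\end{abstract}
\maketitle

\section{Introduction}

In secret sharing and controlled teleportation, two users depend on the cooperation of other parties \cite{Hillery,Karlsson}. The natural resource for such tasks is genuine multipartite entanglement (GME), which is present when a state is not a mixture of biseparable states \cite{GT}. It is desirable to quantify GME by performance in the tasks themselves.

A GME measure should vanish exactly on biseparable states, be convex, and not increase on average under local operations and classical communication (LOCC) \cite{Vidal,Ma}. Many constructions combine the entanglement across bipartitions \cite{Ma,Sen,LiShang,Gharahi}. On three-qubit pure states they depend only on the local spectra and do not see the Kempe invariant \cite{Kempe,Sudbery}. Measures based on assisted teleportation fidelity \cite{Choi} do not see it either. Control power, the gain in fidelity due to assistance, was introduced in Refs.~\cite{LiGhose,Jeong}. A related difference, formed from the concurrence of assistance and the negativity, was shown in Ref.~\cite{YuSong} to be monotone under the assistant's operations only.

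Shin \textit{et al.} \cite{Shin} proved that the geometric mean $\eG$ of the three control powers is a GME measure for three qubits. They also showed that it increases with the Kempe invariant at fixed concurrences and three-tangle. They listed more parties, higher dimensions, and computable mixed-state bounds as open problems. Their monotonicity proof rests on the concurrence of assistance, which several separated controllers cannot in general attain. In addition, their unassisted pair is restricted to standard teleportation. Local filtering can do better \cite{Badziag,VV}, so part of the gain credited to the controller may be available without any help.

In this work, we remove both restrictions. We sharpen the filtering lemma of Ref.~\cite{Shin} to a bound that separated controllers can match by local measurements. It follows that control power is an LOCC monotone for arbitrarily many controllers, whether the unassisted pair uses the standard protocol or the optimal one (Theorem~\ref{thm:mono}). The second choice gives a faithful GME measure for every number of qubits (Theorem~\ref{thm:gme}). We then settle what happens in higher local dimensions and derive bounds for mixed states.

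We further show that the Kempe ordering holds for the optimal LOCC fidelity (Theorem~\ref{thm:kempe}). Earlier orderings concern the standard fidelity \cite{Shin} and the concurrence under depolarization \cite{Song}. Ours shows that no LOCC protocol of the pair can compensate for a larger Kempe invariant.

\section{Controlled teleportation and net control power}
\label{sec:ct}

Let a sender $Y$ and a receiver $Z$ each hold one qubit of a pure state $\psi$. The remaining $N-2$ parties are the controllers and may have any finite dimensions. We use unnormalized vectors and extend all quantities homogeneously in $\ket\psi\bra\psi$. A function $h$ is then a \emph{monotone} if $\sum_th(K_t\psi)\le h(\psi)$ for every local instrument $\{K_t\}$, that is, whenever $\sum_tK_t^\dagger K_t=I$. Protocols have finitely many rounds and outcomes, with one Kraus operator per outcome. Local ranks cannot grow along a branch, so the operators of $Y$ and $Z$ can be taken to be $2\times2$.

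We identify a two-qubit vector $v$ with its coefficient matrix, so that its concurrence is $C(v)=2|\det v|$. The fully entangled fraction (FEF) is $f(\rho)=\max_e\bra e\rho\ket e$, where $e$ runs over normalized maximally entangled states. For a vector, $2f(v)=\|v\|^2+C(v)$. Standard teleportation has fidelity $F_{\rm std}=(2f+1)/3$. The same relation links the optimal teleportation fidelity to the largest FEF attainable by LOCC \cite{HHH}.

Verstraete and Verschelde \cite{VV} proved that the best LOCC fidelity of a two-qubit state is $F_{\rm opt}=(2+R)/3$, where
\begin{align}
R(\rho)&=\max_{\|B\|\le1}\bigl[2f(B\rho B^\dagger)-\Tr B\rho B^\dagger\bigr]\label{eq:R1}\\
&=\max_{\|x\|\le1}\bigl[-\bra x\rho^\Gamma\ket x\bigr].\label{eq:R2}
\end{align}
The filter $B$ acts on one qubit, and either qubit may be chosen. The symbol $\Gamma$ denotes partial transposition, and $\|B\|$ and $\|x\|$ are operator norms of $2\times2$ matrices. Restricting $x$ to unitary matrices gives $2f-\Tr\rho$.

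The localizable concurrence \cite{VPC,Gour} is
\[
L(\psi)=\sup\sum_iC(\psi_i).
\]
The supremum is over LOCC protocols of the controllers that end with rank-one measurements, and the $\psi_i$ are the resulting vectors on $YZ$. Directly from the definition,
\begin{equation}
L(K\psi)=|\det K|\,L(\psi)\quad\text{for $K$ on $Y$ or $Z$}.
\label{eq:scale}
\end{equation}
For an instrument on a qubit,
\[
s:=\sum_t|\det K_t|\le\tfrac12\sum_t\Tr K_t^\dagger K_t=1 .
\]
An instrument of a controller can be absorbed into the supremum. Hence $L$ is a monotone \cite{Gour}. It is also continuous, because $|C(v)-C(v')|\le\|v-v'\|\,\|v+v'\|$ and the Cauchy--Schwarz inequality gives the same bound for $L$. Convexity of $f$ gives $2f(\rho_{YZ})-1\le L$. No protocol of all $N$ parties can therefore beat localization followed by teleportation, and the optimal assisted fidelity is $F_{\rm CT}=(2+L)/3$.

We compare $F_{\rm CT}$ with both unassisted fidelities:
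\begin{align}
\cP_{YZ}&=3(F_{\rm CT}-F_{\rm std})=L+\|\psi\|^2-2f(\rho_{YZ}),\\
\cQ_{YZ}&=3(F_{\rm CT}-F_{\rm opt})=L-R(\rho_{YZ}).
\end{align}
Clearly $0\le\cQ_{YZ}\le\cP_{YZ}$. The quantity $\cP_{YZ}$ is the normalized control power of Ref.~\cite{Jeong}, with communication among the controllers allowed. We call $\cQ_{YZ}$ the \emph{net control power}. It is the part of the fidelity that the pair cannot obtain by any means of its own. For three qubits, $L$ equals the concurrence of assistance \cite{Laustsen}, $C_a=(C_{YZ}^2+\tau)^{1/2}$, where $\tau$ is the three-tangle \cite{CKW}. In that case $\cP_{YZ}$ is the quantity used in Ref.~\cite{Shin}.

For the $N$-qubit GHZ state, $L=1$ and $R=0$, so $\cQ_{YZ}=1$. Next suppose that $\rho_{YZ}=q\ket{\Psi^+}\bra{\Psi^+}+(1-q)\ket{00}\bra{00}$, with $\ket{\Psi^+}=(\ket{01}+\ket{10})/\sqrt2$ and $q\le2/3$. Every decomposition has average concurrence $q$. The bracket in Eq.~(\ref{eq:R2}) is at most $q|x_{00}x_{11}|-(1-q)|x_{00}|^2$, with equality for suitable diagonal $x$. Thus, as in Ref.~\cite{VV}, $R=q^2/[4(1-q)]$ and
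\begin{equation}
\cQ_{YZ}=q-\frac{q^2}{4(1-q)}.
\label{eq:Wtype}
\end{equation}
The $N$-qubit W state has $q=2/N$ and $\cQ_{YZ}=(2N-5)/[N(N-2)]$, which is $1/3$ for $N=3$. For $q\le1/3$ one finds $\cP_{YZ}=2q$, more than twice the net value.

\section{A GME measure from net control power}
\label{sec:measure}

The direct generalization of $\eG$ is not faithful. For $N\ge4$, the biseparable state $\ket0\otimes\ket{\mathrm{GHZ}_{N-1}}$ has $\cP_{YZ}=1/2$ for the pairs containing the first qubit and $\cP_{YZ}=1$ for all others. The net control power avoids this defect.

\begin{Def}
For a pure state of $N\ge3$ qubits, let
\begin{equation}
\eN(\psi)=\Bigl[\prod_{Y<Z}\cQ_{YZ}(\psi)\Bigr]^{1/\binom N2}.
\label{eq:def}
\end{equation}
On mixed states, $\eN$ is the convex roof of this function.
\end{Def}

The main difficulty is a measurement by $Y$ or $Z$, which can lower both the assisted and the unassisted fidelity. We bound the second loss by the first through an intermediate quantity. For a two-qubit operator $\rho\ge0$ and a unit vector $n\in\mathbb R^3$, put $M_n=\Tr_Z[\rho\,(I\otimes n\cdot\sigma)]$, where $\sigma$ is the vector of Pauli matrices. Define
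\[
g(\rho)=\max_n\,2\sqrt{\max\{0,-\det M_n\}} .
\]

\begin{Lem}
\label{lem:filter}
For every instrument $\{K_t\}$ on $Y$,
\[
\sum_tf(K_t\rho K_t^\dagger)\ge f(\rho)-\frac{1-s}{2}\,g(\rho).
\]
\end{Lem}

Appendix~\ref{app:filter} contains the proof. Lemma~1 of Ref.~\cite{Shin} has $C_a$ in place of $g$. That form is not sufficient here: if $Y$ and $Z$ share Bell pairs with two different controllers, then $C_a=1$ but $L=0$. The next lemma shows that $g$ is small enough. Its proof uses the zero-diagonal measurements of Walgate \textit{et al.} \cite{Walgate} and is in the spirit of the correlation bound of Ref.~\cite{VPC}.

\begin{Lem}
\label{lem:local}
For any number of controllers of any dimensions, $g(\rho_{YZ})\le L(\psi)\le C_a(\rho_{YZ})$.
\end{Lem}

\begin{proof}
The upper bound holds by the definition of $C_a$. For the lower bound, assume $g>0$ and let $n$ attain the maximum. Then $M=M_n$ is indefinite, so $Y$ has an orthonormal basis with $\bra0M\ket0=0$. In this basis $g=2|\bra0M\ket1|$. The Hermitian operator
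\[
O=\Tr_{YZ}\bigl[(\ket0\bra0\otimes n\cdot\sigma)\ket\psi\bra\psi\bigr]
\]
on the controllers has trace $\bra0M\ket0=0$.

A traceless Hermitian matrix has zero diagonal in the Fourier transform of its eigenbasis. Let the first controller measure in such a basis for the partial trace of $O$ over the other controllers. For each outcome, the corresponding diagonal block of $O$ is a traceless operator on the remaining controllers, and the next controller proceeds in the same way. This yields a one-way LOCC measurement with basis vectors $\ket i$ such that $\bra iO\ket i=0$.

Let $M^{(i)}=\psi_i(n\cdot\sigma)^T\psi_i^\dagger$ be the matrix $M_n$ of the conditional vector $\psi_i$. Then $\sum_iM^{(i)}=M$, $\bra0M^{(i)}\ket0=\bra iO\ket i=0$, and $\det M^{(i)}=-|\det\psi_i|^2$. Therefore
\[
\sum_iC(\psi_i)=2\sum_i|\bra0M^{(i)}\ket1|\ge2|\bra0M\ket1|=g.\qedhere
\]
\end{proof}

\begin{Thm}[Monotonicity of control power]
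\label{thm:mono}
Let $Y$ and $Z$ hold qubits. For any number of controllers of any finite dimensions, both $\cP_{YZ}$ and $\cQ_{YZ}$ are monotones on pure states.
\end{Thm}

\begin{proof}
We omit the subscripts. Under an instrument of a controller, the conditional operators on $YZ$ sum to $\rho_{YZ}$. Both $f$ and $R$ are maxima of linear functionals, so their sums over outcomes cannot decrease. The sum of $L$ cannot increase, and the claim follows in this case.

For an instrument on $Y$, Eq.~(\ref{eq:scale}) and Lemmas~\ref{lem:filter} and \ref{lem:local} give
\[
\sum_t\cP(K_t\psi)\le sL+\|\psi\|^2-2f+(1-s)g\le\cP(\psi).
\]
To treat $\cQ$, place the filter of Eq.~(\ref{eq:R1}) on $Z$. By Eq.~(\ref{eq:scale}),
\begin{equation}
\cQ(\psi)=\min_{\|B\|\le1}\bigl[(1-|\det B|)\,L(\psi)+\cP(B\psi)\bigr].
\label{eq:min}
\end{equation}
Fix a filter $B$ that is optimal for $\psi$. It commutes with every $K_t$, and $1-|\det B|\ge0$. Using this filter on each branch gives
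\begin{align*}
\sum_t\cQ(K_t\psi)&\le(1-|\det B|)\,sL(\psi)+\sum_t\cP(K_tB\psi)\\
&\le(1-|\det B|)\,L(\psi)+\cP(B\psi)=\cQ(\psi).
\end{align*}
Both $\cP$ and $\cQ$ are symmetric in $Y$ and $Z$, so the same argument covers instruments on $Z$.
\end{proof}

Faithfulness needs a three-party form of the projection lemma of Popescu and Rohrlich \cite{PR,GG}. We include a proof for completeness.

\begin{Lem}
\label{lem:reduce}
Let $\psi$ be a GME pure state of $N\ge3$ parties of any finite dimensions. Any three parties can obtain a three-qubit GHZ or W state from $\psi$ by LOCC, with nonzero probability.
\end{Lem}

\begin{proof}
Suppose $N\ge4$, and let $X$ be a party to be removed. For each cut $S|S'$ of the others, the covectors $\bra a_X$ for which $\bra a_X\psi$ has Schmidt rank at most one form an algebraic set. If this set were the whole space, the vectors $\bra a_X\psi$ would form a linear space of matrices of rank at most one. Such matrices share a left factor or share a right factor. Then $\psi$ would be a product across $S|S'X$ or $SX|S'$, which is excluded. Finitely many proper algebraic sets cannot cover the space, so some projection leaves a GME state. Repeat this until three parties remain.

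Now apply a linear map into $\mathbb C^2$ to one of these parties. Across any cut, the state has a nonzero $2\times2$ minor in a product basis, and this minor involves at most two basis vectors of that party. The maps that destroy the entanglement across the cut thus form a proper algebraic set, and a generic map preserves GME. Doing this for each party gives a GME state of three qubits. After rescaling, all the maps form one branch of an LOCC protocol. The resulting state can be filtered to the GHZ or the W state \cite{DVC}.
\end{proof}

\begin{Thm}[$N$-qubit GME measure]
\label{thm:gme}
For every $N\ge3$, $\eN$ is convex, is invariant under local unitaries and permutations, does not increase on average under LOCC, and vanishes exactly on biseparable states.
\end{Thm}

\begin{proof}
Convexity and the invariances follow from the definition. On pure states, Theorem~\ref{thm:mono} and H\"older's inequality give
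\[
\sum_t\eN(K_t\psi)\le\prod_{Y<Z}\Bigl[\sum_t\cQ_{YZ}(K_t\psi)\Bigr]^{1/\binom N2}\le\eN(\psi).
\]
The convex roof of a pure-state monotone does not increase on average under LOCC \cite{Vidal}.

If $\psi$ is a product across some cut, choose $Y$ and $Z$ on opposite sides. Every conditional vector $\psi_i$ is then a product, so $L=0$ and $\cQ_{YZ}=0$. If $\psi$ is GME, Lemma~\ref{lem:reduce} provides, for each pair, a branch of probability $p>0$ on which $\cQ_{YZ}\ge1/3$. Theorem~\ref{thm:mono} and nonnegativity give $\cQ_{YZ}(\psi)\ge p/3>0$. Finally, the roof is attained, by continuity and Carath\'eodory's theorem. It therefore vanishes exactly on mixtures of biseparable pure states.
\end{proof}

\begin{Cor}[Fewer pairs]
The geometric mean and the minimum of $\cQ_{YZ}$ over the edges of any connected graph on the $N$ qubits have convex roofs that are GME measures. In particular, $N-1$ pairs suffice.
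\end{Cor}

\begin{proof}
Every cut is crossed by an edge, and a minimum of monotones is a monotone. The rest of the preceding proof is unchanged.
\end{proof}

\section{Properties of the measure}

We first treat higher local dimensions, then mixed states, and then the Kempe invariant.

\subsection{Higher local dimensions}

The fidelities $F_{\rm CT}$ and $F_{\rm opt}$ for teleporting one qubit make sense for resources of any dimension, and so does $\cQ_{YZ}$. The hypothesis of Theorem~\ref{thm:mono} cannot be weakened, however.

\begin{Prop}[Dimension threshold]
\label{prop:qutrit}
If $Z$ holds a qutrit, a local instrument can increase $\cQ_{YZ}$ with certainty.
\end{Prop}

\begin{proof}
Take $(\ket{000}+\ket{011}+\ket{102})_{XYZ}/\sqrt3$. Its concurrence across $Y|XZ$ is $2\sqrt2/3$, so $3F_{\rm CT}\le2+2\sqrt2/3$. Without $X$, the receiver can test for the level $\ket2$. This leaves a Bell pair with probability $2/3$, and otherwise the classical fidelity $2/3$ is available. Thus $F_{\rm opt}\ge8/9$ and $\cQ_{YZ}\le(2\sqrt2-2)/3<1/3$. The instrument
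\[
K_\pm=(\ket0\bra0+\ket1\bra1\pm\ket1\bra2)/\sqrt2
\]
on $Z$ gives the W state, up to local unitaries, on both outcomes. The new value is $\cQ_{YZ}=1/3$.
\end{proof}

The remedy is to let the parties compress first, a standard way to extend a monotone \cite{Gour,GourTom}. Define $\widehat\cQ_{YZ}(\psi)=\sup\sum_i\cQ_{YZ}(\psi_i)$, where the supremum is over LOCC protocols of all parties whose outputs $\psi_i$ have qubits at $Y$ and $Z$.

\begin{Cor}[Arbitrary dimensions]
With $\widehat\cQ$ in place of $\cQ$, Eq.~(\ref{eq:def}) and its convex roof define a GME measure for all $N\ge3$ and all finite local dimensions. On qubits it equals $\eN$.
\end{Cor}

\begin{proof}
Concatenating protocols shows that $\widehat\cQ$ is a monotone. Theorem~\ref{thm:mono} gives $\widehat\cQ=\cQ$ on qubits. A product across a cut stays a product on every branch, and Lemma~\ref{lem:reduce} gives positivity on GME states. As a supremum of continuous functions, $\widehat\cQ$ is lower semicontinuous, so the roof is again attained. The proof of Theorem~\ref{thm:gme} now applies.
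\end{proof}

\subsection{Bounds for mixed states}

For a three-qubit pure state, let $G$ be the smallest eigenvalue of the three one-qubit marginals. This is the generalized geometric measure \cite{Sen}, and $1-G$ is the largest fidelity with a biseparable state. We extend $G$ by the convex roof.

\begin{Prop}[Lower bounds]
Every three-qubit state satisfies $\eG\ge\eN\ge G$, with equalities for the W state. For every $N\ge3$, a state $\rho$ whose fidelity with $\ket{\mathrm{GHZ}_N}$ is $F\ge1/2$ satisfies
\begin{equation}
\eN(\rho)\ge\tfrac12-\sqrt{F(1-F)}.
\label{eq:bound}
\end{equation}
\end{Prop}

\begin{proof}
For the first claim it suffices to show that $\cQ_{YZ}\ge G$ on pure states of three qubits $X,Y,Z$. Let $e$ attain $f(\rho_{YZ})$, and choose a basis of $X$ such that $\psi=\ket0v+\ket1w$ with $\braket{e|w}=0$. Then $2f(\rho_{YZ})\le2f(v)\le\|v\|^2+L$, so
\begin{equation}
\cP_{YZ}(\psi)\ge\|w\|^2\ge\lambda_{\min}(\rho_X).
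\label{eq:PX}
\end{equation}
This also holds for unnormalized $\psi$.

Next, $L=C_a=\|\sqrt\rho\sqrt{\tilde\rho}\|_1$, where $\tilde\rho$ is the spin flip of $\rho=\rho_{YZ}$ \cite{Laustsen}. The eigenvalues of $\rho-\tilde\rho$ are $(\pm b_Y\pm b_Z)/2$, where $b_Y$ and $b_Z$ are the lengths of the Bloch vectors. The Fuchs--van de Graaf inequality \cite{FvdG} gives
\[
L\ge1-\tfrac12\|\rho-\tilde\rho\|_1=1-\max\{b_Y,b_Z\}\ge2G,
\]
a bound that also follows from Ref.~\cite{Pollock}. Let $\beta$ be the smaller singular value of $B$ in Eq.~(\ref{eq:min}). Then $|\det B|\le\beta$, and the $X$ marginal of $B\psi$ is at least $\beta^2\rho_X$. By Eq.~(\ref{eq:PX}), the bracket in Eq.~(\ref{eq:min}) is at least $2(1-\beta)G+\beta^2G\ge G$. On the W state all three measures equal $1/3$.

Let $h(F)$ be the right side of Eq.~(\ref{eq:bound}) for $F\ge1/2$, and zero otherwise. It is convex and nondecreasing. Biseparable pure states lie at an angle of at least $\pi/4$ from the GHZ state. For a pure three-qubit state with $F\ge1/2$, the triangle inequality therefore gives $G\ge\sin^2(\pi/4-\arccos\sqrt F)=h(F)$; compare Ref.~\cite{GRW}.

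For a pure $N$-qubit state and a given pair, measure $N-3$ of the controllers in the $\sigma_x$ basis and correct the sign. The average fidelity with $\ket{\mathrm{GHZ}_3}$ is at least $F$, because it is the expectation of a projector whose range contains $\ket{\mathrm{GHZ}_N}$. Theorem~\ref{thm:mono} and Jensen's inequality give $\cQ_{YZ}\ge h(F)$. Convexity of $h$ extends the bound to the roof.
\end{proof}

The bound (\ref{eq:bound}) does not depend on $N$ and is positive whenever the usual GHZ witness detects GME. For $N=3$ it also bounds $\eG$.

\subsection{Dependence on the Kempe invariant}

For a three-qubit pure state, the Kempe invariant is $\kappa=\Tr(\rho_{YZ}^\Gamma)^3$, and its value is the same for all pairs \cite{Kempe,Sudbery}. We call $(C_{AB},C_{AC},C_{BC},\tau)$ the \emph{data} of the state. We use one result from the proof of Theorem~2 of Ref.~\cite{Shin}: among GME pure states with the same data, the FEF of each pair decreases strictly with $\kappa$. This does not by itself order $R$, because the optimal filter depends on the state and changes the data. We therefore introduce a second quantity $\mu$ by
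\begin{equation}
\frac1\mu=\max_{a,b}\bigl[-\bra{ab}(\rho_{YZ}^\Gamma)^{-1}\ket{ab}\bigr],
\label{eq:mu}
\end{equation}
where $a$ and $b$ are unit vectors.

\begin{Lem}
\label{lem:mu}
If an entry of the data of a GME pure state vanishes, the data fix the state up to local unitaries. Otherwise, up to local unitaries and complex conjugation, the states with these data form a continuous family parametrized by $\kappa$ in an interval. On this family, $\rho_{YZ}^\Gamma$ is invertible with exactly one negative eigenvalue, and $\mu$ is positive, continuous, and strictly decreasing in $\kappa$.
\end{Lem}

The proof is in Appendix~\ref{app:mu}.

\begin{Thm}[Kempe ordering for optimal teleportation]
\label{thm:kempe}
Let $\psi_1$ and $\psi_2$ be GME pure states of three qubits with the same data and with Kempe invariants $\kappa_1$ and $\kappa_2$. If $\kappa_2>\kappa_1$, then $F_{\rm opt}$ is strictly smaller in $\psi_2$ for every pair. Moreover, $\kappa_2>\kappa_1$ if and only if $\eN(\psi_2)>\eN(\psi_1)$.
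\end{Thm}

\begin{proof}
By Lemma~\ref{lem:mu} we may assume that no entry of the data vanishes. Write $\Lambda=\rho_{YZ}^\Gamma$ and $\nu=2f-1$. We claim that
\begin{equation}
\nu\le R\le\mu\quad\text{and}\quad R\in\{\nu,\mu\}.
\label{eq:dich}
\end{equation}
The first inequality follows from Eq.~(\ref{eq:R2}). For the second, let $\xi=\ket{ab}$ attain Eq.~(\ref{eq:mu}) and put $\eta=\Lambda^{-1}\xi$. Then $\bra\eta\Lambda\ket\eta=-1/\mu<0$. Since $\Lambda$ has only one negative eigenvalue, its quadratic form is nonnegative on the $\Lambda$-orthogonal complement of $\eta$, which is $\xi^\perp$. Any $x$ can be written as $-\mu\braket{\xi|x}\eta+x'$ with $x'\in\xi^\perp$. For $\|x\|\le1$ this gives
\[
-\bra x\Lambda\ket x\le\mu|\braket{\xi|x}|^2\le\mu .
\]

Now let $x$ maximize Eq.~(\ref{eq:R2}). Since $R>0$, we have $\|x\|=1$. If $x$ is unitary, then $R=\nu$. Otherwise its largest singular value is simple, with Schmidt vector $\ket{a'b'}$, say. The operator norm is then differentiable at $x$, with derivative $y\mapsto\operatorname{Re}\braket{a'b'|y}$. Stationarity of $-\bra x\Lambda\ket x/\|x\|^2$ gives $-\Lambda\ket x=R\ket{a'b'}$. Thus $-\bra{a'b'}\Lambda^{-1}\ket{a'b'}=1/R$, so $\mu\le R$. This proves Eq.~(\ref{eq:dich}).

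The functions $\nu$, $\mu$, and $R$ are continuous in $\kappa$, and the first two decrease strictly. Let $\kappa_1<\kappa_2$. If $R(\kappa_1)=\mu(\kappa_1)$ or $R(\kappa_2)=\nu(\kappa_2)$, then Eq.~(\ref{eq:dich}) gives $R(\kappa_1)>R(\kappa_2)$ at once. In the remaining case, the closed sets $\{R=\nu\}$ and $\{R=\mu\}$ cover $[\kappa_1,\kappa_2]$ and contain $\kappa_1$ and $\kappa_2$, respectively. They therefore meet at some $\kappa_0$, and
\[
R(\kappa_1)=\nu(\kappa_1)\ge\nu(\kappa_0)=\mu(\kappa_0)\ge\mu(\kappa_2)=R(\kappa_2).
\]
At least one of these inequalities is strict.

The data fix $L$, so all three net control powers increase strictly with $\kappa$. They are positive, so their geometric mean does too. Equal values of $\kappa$ give equal values of $R$ by Lemma~\ref{lem:mu}, and the converse follows.
\end{proof}

For example, the family of Ref.~\cite{Shin} with all data equal to $1/3$ covers $17/36\le\kappa\le19/36$. At its lower end $2f-1=C_{YZ}=1/3$, so $F_{\rm opt}=7/9$. By Theorem~\ref{thm:kempe}, no unassisted protocol reaches $7/9$ anywhere else in the family, while $F_{\rm CT}=8/9$ throughout.

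\section{Conclusion}

Control power over a pair of qubits is an entanglement monotone for any number of separated controllers. Measured against the best unassisted protocol, it yields a faithful GME measure for $N$ qubits, and for all finite dimensions after a compression step. Proposition~\ref{prop:qutrit} shows that this step cannot simply be dropped. For three qubits, the Kempe ordering of Ref.~\cite{Shin} holds against every LOCC strategy of the pair, so it reflects the state and not the choice of teleportation protocol.

For three-qubit pure states, evaluating $\eN$ requires only the data and the small semidefinite program of Ref.~\cite{VV}. For $N\ge4$ we have no general formula for $L$, although Lemma~\ref{lem:local} bounds it on both sides in terms of the two-qubit marginal. Teleportation of higher-dimensional inputs, and the relation between the convex roof and the gain obtained directly from a mixed resource, remain open.

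\appendix

\section{Proof of Lemma~\ref{lem:filter}}
\label{app:filter}

The idea is to split off a vector of concurrence $g$ that accounts for the whole loss. Choose local bases in which $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$ attains $f(\rho)$, and write
\[
\rho=\tfrac12\rho_Y\otimes I+\tfrac14I\otimes r\cdot\sigma^T+\tfrac14\sum_{j,k}T_{jk}\,\sigma_j\otimes\sigma_k^T .
\]
The overlaps of $\rho$ with maximally entangled states are $[\Tr\rho+\Tr(\mathsf OT)]/4$ with $\mathsf O\in SO(3)$. Stationarity at $\mathsf O=I$ shows that $T$ is symmetric. A rotation $U\otimes\bar U$ preserves $\Phi$ and this symmetry, so we may assume $r=(0,0,|r|)$.

We have $2\Tr_Z[\rho(I\otimes n\cdot\sigma^T)]=(r\cdot n)I+(Tn)\cdot\sigma$. The definition of $g$ then gives $|Tn|^2-(r\cdot n)^2\le g^2$ for all unit vectors $n$, that is, $T^2\le g^2I+rr^T$. Since the square root is operator monotone,
\[
T\le|T|\le S:=\operatorname{diag}(g,g,\omega),\qquad\omega=\sqrt{g^2+|r|^2}.
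\]
Write $S-T=\sum_l\delta_ln_ln_l^T$ with $\delta_l\ge0$ and unit vectors $n_l$. Set
\begin{align*}
D&=\tfrac14\sum_l\delta_l\bigl[I-(n_l\cdot\sigma)\otimes(n_l\cdot\sigma)^T\bigr],\\
v&=\sqrt{\tfrac{\omega+|r|}2}\ket{00}+\sqrt{\tfrac{\omega-|r|}2}\ket{11}.
\end{align*}
Then $D\ge0$ and $D\ket\Phi=0$. The vector $v$ has $\|v\|^2=\omega$, $C(v)=g$, and $|\braket{\Phi|v}|^2=(\omega+g)/2$. In the expansion above, $\ket v\bra v$ has the same $r$ as $\rho$ and has correlation matrix $S$, while $D$ has $r=0$ and correlation matrix $T-S$. Consequently
\[
\rho=\ket v\bra v+D+H\otimes I
\]
for some Hermitian $H$, and $2f(\rho)=\omega+g+\Tr H$.

Every maximally entangled state gives $K_tHK_t^\dagger\otimes I$ the expectation $\frac12\Tr K_tHK_t^\dagger$. Evaluate $K_t\rho K_t^\dagger$ in the one that is optimal for $K_tv$, and drop the nonnegative contribution of $D$. This gives
\[
2f(K_t\rho K_t^\dagger)\ge\|K_tv\|^2+|\det K_t|\,g+\Tr K_tHK_t^\dagger .
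\]
The right sides sum to $\omega+sg+\Tr H=2f(\rho)-(1-s)g$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:mu}}
\label{app:mu}

\emph{Parametrization.} We use the normal forms of Ref.~\cite{DVC}. If $\tau=0$, the state is equivalent to $a_0\ket{000}+a_1\ket{100}+a_2\ket{010}+a_3\ket{001}$ with $a_0\ge0$ and $a_1,a_2,a_3>0$. The concurrences $2a_ja_k$ fix these coefficients. If $\tau>0$, the state is equivalent to
\[
\sqrt m\,\bigl(e^{u/2}\ket{x_0y_0z_0}-e^{-u/2+i\varphi}\ket{x_1y_1z_1}\bigr),
\]
with $u\ge0$ and real unit vectors whose overlaps are $\braket{x_0|x_1}=c_X\in[0,1)$, and likewise for $Y$ and $Z$. Put $s_j=(1-c_j^2)^{1/2}$ and $c=c_Xc_Yc_Z$. Then
\[
\sqrt\tau=2ms_Xs_Ys_Z,\qquad C_{YZ}=2mc_Xs_Ys_Z,
\]
and cyclically. The data thus fix $m$ and all $c_j$. Normalization reads
\begin{equation}
\cosh u=\frac1{2m}+c\cos\varphi .
\label{eq:curve}
\end{equation}
If a concurrence vanishes, then $c=0$, $u$ is fixed, and a local phase removes $\varphi$. Assume now that $c>0$. Up to complex conjugation, $\varphi\in[0,\pi]$. Equation~(\ref{eq:curve}) restricts $\varphi$ to an interval $[0,\varphi_{\max}]$, and $u>0$ in its interior.

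Let $V_Y$ be the matrix with columns $y_0,y_1$, define $V_Z$ likewise, and put $V=V_Y\otimes V_Z$. Then $\Lambda=\rho_{YZ}^\Gamma=mV\Sigma V^T$, where
\begin{align*}
\Sigma={}&e^u\ket{00}\bra{00}+e^{-u}\ket{11}\bra{11}\\
&-c_X\bigl(e^{i\varphi}\ket{10}\bra{01}+e^{-i\varphi}\ket{01}\bra{10}\bigr).
\end{align*}
Hence $\Lambda$ is invertible with exactly one negative eigenvalue. The matrix $\Sigma^{-1}$ is obtained by the substitutions $u\to-u$ and $c_X\to1/c_X$, and
\begin{align*}
\det\Lambda&=-m^4c_X^2s_Y^4s_Z^4,\\
\Tr\Lambda^{-1}&=\frac{2}{ms_Y^2s_Z^2}\Bigl(\cosh u-\frac{c_Yc_Z}{c_X}\cos\varphi\Bigr).
\end{align*}
By Newton's identities, $\kappa=(3\Tr\Lambda^2-1)/2+3\det\Lambda\,\Tr\Lambda^{-1}$, and $\Tr\Lambda^2=\Tr\rho_X^2$ is fixed by the data \cite{CKW}. Using Eq.~(\ref{eq:curve}), we obtain
\[
\kappa=\text{const}+6m^3c\,(s_Xs_Ys_Z)^2\cos\varphi .
\]
So $\kappa$ decreases strictly with $\varphi$ and ranges over an interval, in agreement with Ref.~\cite{Song2}. It remains to show that $\Omega=2m/\mu$ is positive and decreases strictly with $\varphi$. It is continuous by Eq.~(\ref{eq:mu}).

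\emph{A formula for $\Omega$.} The bracket in Eq.~(\ref{eq:mu}) can be positive only if both components of $V_Y^{-1}a$ and both components of $V_Z^{-1}b$ are nonzero. Up to scalar factors, write
\begin{align*}
V_Y^{-1}a&=(e^{p_Y/2},\,-e^{-p_Y/2+i\theta_Y}),\\
V_Z^{-1}b&=(e^{p_Z/2},\,-e^{-p_Z/2-i\theta_Z}).
\end{align*}
Define $k_X=1/c_X$, $k_Y=c_Y$, $k_Z=c_Z$, and $d_j=\cosh p_j-k_j\cos\theta_j$. The squared norms of $a$ and $b$ are then $2d_Y$ and $2d_Z$, and substitution gives
\begin{equation}
\Omega=\max\frac{-d_X}{d_Yd_Z},\quad\sum_jp_j=u,\quad\sum_j\theta_j\equiv\varphi\ (\mathrm{mod}\ 2\pi).
\label{eq:Omega}
\end{equation}
The choice $p_X=\theta_X=0$ shows that $\Omega>0$. Near a maximizer we have $d_X<0<d_Y,d_Z$, so the ratio increases strictly whenever one $d_j$ is lowered.

\emph{Monotonicity.} Fix $\varphi\in(0,\varphi_{\max})$ and a maximizer with $|\theta_j|\le\pi$. Then $\sum_j|p_j|\ge u$ and $\sum_j|\theta_j|\ge\varphi$. Taking absolute values and scaling down increases no $d_j$. We may therefore assume that $p_j,\theta_j\ge0$, with sums exactly $u$ and $\varphi$.

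Lower $\varphi$ by $\epsilon$. By Eq.~(\ref{eq:curve}), $u$ rises by $\epsilon c\sin\varphi/\sinh u+O(\epsilon^2)$. If both changes are assigned to a single index $j$, then $d_j$ changes by $\epsilon\gamma_j+O(\epsilon^2)$, where
\[
\gamma_j=c\sin\varphi\,\frac{\sinh p_j}{\sinh u}-k_j\sin\theta_j .
\]
We have $\sum_j\sinh p_j\le\sinh u$ and $\sum_j\sin\theta_j\ge\sin\varphi>0$. Also $\sin\theta_j\ge0$ and $k_j>c$ for every $j$. Hence $\sum_j\gamma_j<0$, and some $\gamma_j$ is negative. Equation~(\ref{eq:Omega}) then gives $\Omega(\varphi-\epsilon)>\Omega(\varphi)$ for all small $\epsilon>0$.

On any interval $[\varphi_1,\varphi_2]$ with $0\le\varphi_1<\varphi_2<\varphi_{\max}$, the maximum of $\Omega$ is therefore attained only at $\varphi_1$. By continuity, $\Omega$ decreases strictly on all of $[0,\varphi_{\max}]$. Thus $\mu$ increases strictly with $\varphi$ and decreases strictly with $\kappa$. \hfill$\square$

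\end{document}
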